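\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{AssumptionA}{Assumption A1}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\IV}{\mathit{IV}}
\newcommand{\IQ}{\mathit{IQ}}
\newcommand{\RV}{\mathit{RV}}
\newcommand{\RQ}{\mathit{RQ}}
\newcommand{\hIV}{\widehat{\mathit{IV}}_h}
\newcommand{\hIQ}{\widehat{\mathit{IQ}}_h}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the central limit theorem\\
for the threshold estimator of integrated variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cont and Mancini on the threshold
estimator of integrated variance, in a model with c\`adl\`ag volatility and
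L\'evy jumps of index $\alpha$. For suitable thresholds, the studentized error
is asymptotically normal when $\alpha<1$ and diverges almost surely when
$\alpha\geq1$. Both statements follow from one two-sided bound on the
contribution of the jumps, obtained by summing an inequality between real
numbers. The bound also shows that the condition on the threshold $h^\beta$
printed in the original statement is too weak when $0<\alpha<1$: the normal
limit holds exactly when $\beta>1/(2-\alpha)$.
\end{abstract}

\section{Introduction}

When an asset price is modeled as a \emph{semimartingale with jumps}, the
variance due to its continuous part can be estimated by discarding the large
increments and summing the squares of the others \cite{M09}. Small jumps survive
this operation, and their effect depends on their Blumenthal--Getoor index
$\alpha$. For L\'evy jumps and c\`adl\`ag volatility, Theorem~3.5 of Cont and
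Mancini \cite{CM} describes this effect: the studentized error has a Gaussian
limit if $\alpha<1$ and tends to $+\infty$ if $\alpha\geq1$. Their tests for
pathwise properties rest on this dichotomy. Their proof analyzes the jumps
contained in a small increment, establishes an auxiliary central limit theorem
for these jumps, and treats the cases $\alpha<1$, $\alpha=1$ and $\alpha>1$
separately.

Other proofs are available for each side of the dichotomy. The Gaussian limit and
upper bounds on the error hold for more general jumps \cite{J08,JP,JR}; they are
derived by reduction to bounded coefficients and moment estimates for the jump
part (see \cite{B} for an outline). Divergence requires a lower bound on the
error. Such bounds, in probability, were obtained for stable jumps in \cite{M11}.
For stable-like jumps and more regular volatility, they follow from precise
expansions based on Malliavin calculus \cite{AG} or on changes of measure and
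Fourier methods \cite{BFH}.

Here, we obtain both sides from a single almost sure estimate, valid for all
$\alpha\in\,]0,2[$ (Section~\ref{sec:clt}). An elementary inequality places the
effect of the jumps between sums of bounded i.i.d.\ variables, up to one cross
term. That term is an ordinary stochastic integral once the path of the L\'evy
process is added to the initial $\sigma$-field. Two exponential bounds then
finish the argument. We need no localization and no limit theorem for jumps; the
only limit theorems quoted are the classical ones for a \emph{continuous}
semimartingale (Section~\ref{sec:def}). The estimate also shows that the range of
thresholds printed in \cite{CM} needs a correction (Remark~\ref{rem:range}),
which agrees with the range used there for testing (Section~\ref{sec:test}).

The closest argument is that of Jacod and Reiss \cite[Section~4.2]{JR}, who
subtract a cross term and bound the absolute value of the remainder pointwise.
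We truncate the cross term, which yields a useful lower bound as well. The use of
the modulus of continuity of the continuous part comes from \cite{M09}, and
enlarging the filtration by the large jumps is a standard device \cite{JP}. The
estimates for a single L\'evy increment in Lemma~\ref{lem:levy} are of a
classical kind; see \cite{P}.

\section{Definitions and notation}\label{sec:def}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual
conditions and carry an $(\mathcal F_t)$-Brownian motion $W$ and an
$(\mathcal F_t)$-Poisson random measure $\mu$ with intensity
$\nu(\dd x)\,\dd t$, where $\nu$ is a L\'evy measure. Write $\tilde\mu$ for the
compensated measure. The observed process is $X=x_0+Y+L$, where
\begin{equation}\label{model}
Y_t=\int_0^t a_s\,\dd s+\int_0^t\sigma_s\,\dd W_s,\qquad
L_t=\int_0^t\!\!\int_{|x|>1}x\,\mu(\dd x,\dd s)
+\int_0^t\!\!\int_{|x|\leq1}x\,\tilde\mu(\dd x,\dd s).
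\end{equation}
The coefficients $a$ and $\sigma$ are adapted and c\`adl\`ag, and may depend on
$W$ and $L$. The \emph{integrated variance} and \emph{integrated quarticity} are
$\IV=\int_0^T\sigma_s^2\,\dd s$ and $\IQ=\int_0^T\sigma_s^4\,\dd s$. Put
$\eta^2(\varepsilon)=\int_{|x|\leq\varepsilon}x^2\,\nu(\dd x)$. Our hypothesis on
the jumps is that of \cite{CM}.

\begin{AssumptionA}
There are $\alpha\in[0,2[$ and $c_0,C_0>0$ such that
\[
c_0\,\varepsilon^{2-\alpha}\leq\eta^2(\varepsilon)\leq C_0\,\varepsilon^{2-\alpha},
\qquad 0<\varepsilon\leq1.
\]
\end{AssumptionA}

The value $\alpha=2$, formally allowed in \cite{CM}, cannot occur because
$\eta^2(\varepsilon)\to0$ as $\varepsilon\to0$.

The observation times are $t_i=ih$, with $h=T/n$, and
$\Delta_iV=V_{t_i}-V_{t_{i-1}}$ for any process $V$. Sums over $i$ run from $1$
to $n$, and all limits are taken along the full sequence $n\to\infty$. In almost
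sure statements, the constant in $O(\cdot)$ may depend on $\omega$. We say that
$S_h$ converges \emph{stably} to $N(0,1)$ on an event $A$ if
$E[UI_Af(S_h)]\to E[UI_A]\,E[f(Z)]$ for all bounded random variables $U$ and
bounded continuous $f$. Here and below, $Z$ is a standard normal variable, defined
on an extension of the space and independent of $\mathcal F$.

Besides basic stochastic calculus, we use two classical facts. First, a Brownian
motion and a Poisson random measure relative to the same filtration are
independent \cite[Theorem~II.6.3]{IW}. Second, for the continuous process $Y$,
the variables
\[
\RV_h=\sum_i(\Delta_iY)^2,\qquad \RQ_h=\frac1{3h}\sum_i(\Delta_iY)^4
\]
satisfy \cite[Theorems~5.4.2 and~3.4.1]{JP}
\begin{equation}\label{classical}
\frac{\RV_h-\IV}{\sqrt h}\to\sqrt{2\IQ}\;Z\quad\text{stably in law},\qquad
\RQ_h\to\IQ\quad\text{in probability}.
\end{equation}

\section{Central limit theorem for the threshold estimator}\label{sec:clt}

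Fix $\beta\in\,]0,1[$ and let $r_h=h^\beta$. The \emph{threshold estimators} of
$\IV$ and $\IQ$ are
\[
\hIV=\sum_i(\Delta_iX)^2I_{\{(\Delta_iX)^2\leq r_h\}},\qquad
\hIQ=\frac1{3h}\sum_i(\Delta_iX)^4I_{\{(\Delta_iX)^2\leq r_h\}}.
\]
We compare them term by term with $\RV_h$ and $\RQ_h$. In the next lemma, $x$
stands for $\Delta_iY$, $y$ for $\Delta_iL$ and $2u$ for $\sqrt{r_h}$. All proofs
are in the Appendix.

\begin{Lemma}\label{lem:point}
Let $u>0$, $0<\delta\leq1$, $|x|\leq\delta u$ and $y\in\mathbb R$. Put
$z=(x+y)I_{\{|x+y|\leq2u\}}$. Then $|z-x|\leq3(|y|\wedge u)$ and
\begin{equation}\label{point}
\bigl(y^2\wedge(\delta u)^2\bigr)-2\delta^2(y^2\wedge u^2)
\;\leq\; z^2-x^2-2xyI_{\{|y|\leq u\}}\;\leq\;4(y^2\wedge u^2).
\end{equation}
\end{Lemma}

After summation over $i$, the two terms on the left of \eqref{point} have orders
$\delta^{2-\alpha}u^{2-\alpha}$ and $\delta^2u^{2-\alpha}$. The first dominates
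when $\delta$ is small, and this gives the lower bound in our main estimate.

\begin{Proposition}\label{prop:bias}
Assume \textup{A1} with $\alpha>0$. There are nonrandom constants $c,C>0$ such
that, a.s.\ for all large $n$,
\begin{gather}
c\,r_h^{1-\alpha/2}\leq\hIV-\RV_h\leq C\,r_h^{1-\alpha/2},\label{bias}\\
\bigl|(\hIQ)^{1/4}-(\RQ_h)^{1/4}\bigr|^4\leq C\,r_h^{2-\alpha/2}/h.\label{quart}
\end{gather}
If only the upper bound in \textup{A1} is assumed, then \eqref{quart} and
$|\hIV-\RV_h|\leq Cr_h^{1-\alpha/2}$ still hold.
\end{Proposition}

It remains to compare $r_h^{1-\alpha/2}$ with the size $\sqrt h$ of the Gaussian
fluctuation in \eqref{classical}.

\begin{Theorem}\label{thm}
Assume \textup{A1}, let $r_h=h^\beta$ with $0<\beta<1$, and put
\[
S_h=\frac{\hIV-\IV}{\sqrt{2h\,\hIQ}}\qquad(S_h=0\text{ if }\hIQ=0).
\]
\begin{enumerate}
\item[\textup{(a)}] If $\alpha<1$ and $\beta>\frac1{2-\alpha}$, then $S_h$
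converges stably to $N(0,1)$ on $\{\IV>0\}$.
\item[\textup{(b)}] If $\alpha\geq1$, or if $0<\alpha<1$ and
$\beta<\frac1{2-\alpha}$, then $S_h\to+\infty$ almost surely.
\item[\textup{(c)}] If $0<\alpha<1$, $\beta=\frac1{2-\alpha}$ and $P\{\IV>0\}>0$,
then $\liminf P\{S_h>0\mid\IV>0\}>\frac12$. In particular, the conclusion of
\textup{(a)} fails.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:range}
Theorem~3.5 of \cite{CM} is stated for $\frac1{2-\alpha/2}<\beta<1$ and
$\sigma\not\equiv0$, the latter meaning $\IV>0$. For $\alpha=0$ and for
$\alpha\geq1$, it is contained in Theorem~\ref{thm} as printed, including the
almost sure divergence. For $0<\alpha<1$, it holds when $\beta>\frac1{2-\alpha}$,
by (a), and is \emph{false} for every other $\beta$, by (b) and (c). For example,
if $X=W+L$ with $L$ symmetric $\frac12$-stable, then $\beta=0.6>4/7$ meets the
printed condition, yet $S_h\to+\infty$. The condition in (a) is evidently the
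intended one. The proof in \cite{CM} uses it in the form
$r_h^{1-\alpha/2}/\sqrt h\to0$, and it is the usual condition elsewhere
\cite{JR,AG}.
\end{Remark}

\section{Consequence for statistical tests}\label{sec:test}

To test the hypothesis $\sigma\equiv0$, Cont and Mancini
\cite[Section~4.1]{CM} add to the data the increments of $vW'$, where $v>0$ and
$W'$ is an independent Brownian motion. Under this hypothesis, $X+vW'$ has the
form \eqref{model} with $\IV=v^2T$, and their statistic is the corresponding
$S_h$. The test therefore has its nominal asymptotic level in case (a). In case
(b), it rejects a true hypothesis with probability tending to one. The value
$\beta=0.999$ used in their numerical work falls under (a) for all
$\alpha\leq0.998$.

\appendix
\section*{Appendix: Technical results and proofs}
\setcounter{section}{1}
\setcounter{Theorem}{0}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
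If $|y|\leq u$, then $z=x+y$ and the middle term of \eqref{point} equals $y^2$,
so both claims hold. If $|y|>u$, the claims read $|z-x|\leq3u$ and
$-\delta^2u^2\leq z^2-x^2\leq4u^2$. They follow from $|z|\leq2u$ and
$|x|\leq\delta u$.
\end{proof}

From now on, $u=\frac12\sqrt{r_h}$, so that $\sqrt h\log n=o(u)$. Define
\begin{gather*}
Q_h(\varepsilon)=\sum_i\bigl((\Delta_iL)^2\wedge\varepsilon^2\bigr),\qquad
\Gamma_h=\sum_i\Delta_iY\,\Delta_iL\,I_{\{|\Delta_iL|\leq u\}},\\
m_h=\max_i\sup_{t\in[t_{i-1},t_i]}|Y_t-Y_{t_{i-1}}|.
\end{gather*}

\begin{Lemma}\label{lem:brown}
Almost surely,
\[
m_h=O(\sqrt h\log n),\qquad \RV_h-\IV=O(\sqrt h\log^2n),\qquad
\Gamma_h=O\bigl(hu^{-2}Q_h(u)+u^2\log n\bigr).
\]
\end{Lemma}

\begin{proof}
Let $(\mathcal G_t)$ be the usual augmentation of the filtration generated by
$\mathcal F_t$ and the whole path of $L$. Fix $s$, and apply the independence
recalled in Section~\ref{sec:def} to $W$ and $\mu$ restarted at time $s$, under
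$P(\cdot\mid A)$ for any non-null $A\in\mathcal F_s$. It shows that
$\mathcal F_s$, the increments of $L$ after $s$ and the increments of $W$ after
$s$ are mutually independent. Hence $W$ is a $(\mathcal G_t)$-Brownian motion.
The integral $\int\sigma\,\dd W$ is the same in both filtrations, being the limit
of the same Riemann sums.

Let $H$ be left-continuous and $(\mathcal G_t)$-adapted, with bounded paths, and
put $N=\int H\sigma\,\dd W$. The processes $\exp(\pm N-\frac12[N])$ are positive
supermartingales starting at $1$. By the maximal inequality,
\[
P\Bigl\{\sup_{t\leq T}|N_t|>\tfrac12[N]_T+3\log n\Bigr\}\leq2n^{-3}.
\]
Also, $[N]_T\leq\sup_s\sigma_s^2\int_0^TH_s^2\,\dd s$ and $|Ha|\leq H^2+a^2$.
Suppose that $n+2$ such processes $H$ are given for each $n$. By the
Borel--Cantelli lemma, a.s.\ for large $n$ all of them satisfy
\begin{equation}\label{expo}
\sup_{t\leq T}\Bigl|\int_0^tH_s\,\dd Y_s\Bigr|
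\leq K\Bigl(\int_0^TH_s^2\,\dd s+\log n\Bigr),
\end{equation}
where $K=3+\sup_s\sigma_s^2+\int_0^Ta_s^2\,\dd s<\infty$. The three estimates
follow, in order, from these choices in \eqref{expo}.
\begin{enumerate}
\item[(i)] $H=h^{-1/2}I_{]t_{i-1},t_i]}$, for each $i=1,\ldots,n$. Here
$\int_0^TH_s^2\,\dd s=1$.
\item[(ii)] $H_s=h^{-1/2}(Y_s-Y_{t_{i-1}})$ on each $]t_{i-1},t_i]$. It\^o's
formula gives $\RV_h-\IV=2\sqrt h\int_0^TH\,\dd Y$, and
$\int_0^TH_s^2\,\dd s\leq Tm_h^2/h=O(\log^2n)$.
\item[(iii)] $H_s=u^{-2}\Delta_iL\,I_{\{|\Delta_iL|\leq u\}}$ on each
$]t_{i-1},t_i]$, which is $\mathcal G_0$-measurable. Here
$\Gamma_h=u^2\int_0^TH\,\dd Y$ and
$\int_0^TH_s^2\,\dd s\leq hu^{-4}Q_h(u)$.\qedhere
\end{enumerate}
\end{proof}

\begin{Lemma}\label{lem:levy}
Assume \textup{A1} with $\alpha>0$. There are constants $c_1,C_1>0$ such that,
for each fixed $\delta\in\,]0,1]$, a.s.\ for all large $n$,
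\[
c_1(\delta u)^{2-\alpha}\leq Q_h(\delta u)\leq C_1(\delta u)^{2-\alpha}.
\]
The upper bound needs only the upper bound in \textup{A1}.
\end{Lemma}

\begin{proof}
Put $\varepsilon=\delta u$ and take $n$ so large that $h\leq\varepsilon^2\leq1$.
We have $Q_h(\varepsilon)=\varepsilon^2\sum_i\xi_i$, where the variables
$\xi_i=(\Delta_iL/\varepsilon)^2\wedge1$ are i.i.d. We first show that $E[\xi_1]$
has order $h\varepsilon^{-\alpha}$. Below, $C'$ and $C''$ depend neither on
$\delta$ nor on $n$.

Splitting $\{\varepsilon<|x|\leq1\}$ into dyadic shells gives
\[
\lambda:=\nu\{|x|>\varepsilon\}\leq\nu\{|x|>1\}
+\sum_{k\geq0}\frac{C_0(2^{k+1}\varepsilon)^{2-\alpha}}{(2^k\varepsilon)^2}
\leq C'\varepsilon^{-\alpha}.
\]
By the Cauchy--Schwarz inequality, $d:=\int_{\varepsilon<|x|\leq1}x\,\nu(\dd x)$
satisfies $d^2\leq\eta^2(1)\lambda$. Outside an event of probability at most
$h\lambda$, no jump of $L$ on $[0,h]$ exceeds $\varepsilon$ in absolute value,
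and then $L_h=\int_0^h\!\int_{|x|\leq\varepsilon}x\,\tilde\mu(\dd x,\dd s)-hd$.
Therefore
\[
E[\xi_1]\leq h\lambda+\varepsilon^{-2}\bigl(h\eta^2(\varepsilon)+h^2d^2\bigr)
\leq C''h\varepsilon^{-\alpha}.
\]
In the other direction, the inequalities
$\frac13t^2I_{\{|t|\leq1\}}\leq1-\cos t\leq2(t^2\wedge1)$ and the
L\'evy--Khintchine formula give
\[
2E[\xi_1]\geq1-\bigl|E[e^{\mathrm iL_h/\varepsilon}]\bigr|
=1-e^{-h\int(1-\cos(x/\varepsilon))\,\nu(\dd x)}
\geq1-e^{-c_0h\varepsilon^{-\alpha}/3}\geq\frac{c_0}6\,h\varepsilon^{-\alpha}.
\]
The last step holds for large $n$, since $h\varepsilon^{-\alpha}\to0$.

Now let $p=nE[\xi_1]$. On $[0,1]$ we have $e^t\leq1+2t$ and $e^{-t}\leq1-t/2$,
so $E[e^{\sum\xi_i}]\leq e^{2p}$ and $E[e^{-\sum\xi_i}]\leq e^{-p/2}$. By
Markov's inequality, each of the bounds
\[
p/2-2\log n\leq\sum_i\xi_i\leq2p+2\log n
\]
fails with probability at most $n^{-2}$. Since $nh=T$ and
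$\log n=o(\varepsilon^{-\alpha})$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Fix $\delta\in\,]0,1]$ with $2C_1\delta^\alpha<c_1$. All that follows holds a.s.\
for large $n$. By Lemma~\ref{lem:brown}, $m_h\leq\delta u$, so
Lemma~\ref{lem:point} applies to every pair $(x,y)=(\Delta_iY,\Delta_iL)$.
Summing \eqref{point} gives
\begin{equation}\label{sandwich}
Q_h(\delta u)-2\delta^2Q_h(u)\leq\hIV-\RV_h-2\Gamma_h\leq4Q_h(u).
\end{equation}
By Lemma~\ref{lem:levy}, the left-hand side is at least
$(c_1-2C_1\delta^\alpha)\delta^{2-\alpha}u^{2-\alpha}$ and the right-hand side is
at most $4C_1u^{2-\alpha}$. Since $h/u^2\to0$ and $u^\alpha\log n\to0$,
Lemma~\ref{lem:brown} then gives $\Gamma_h=o(u^{2-\alpha})$. This proves
\eqref{bias}.

Minkowski's inequality in $\ell^4$ and the first claim of Lemma~\ref{lem:point}
give
\[
3h\,\bigl|(\hIQ)^{1/4}-(\RQ_h)^{1/4}\bigr|^4
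\leq81\sum_i(|\Delta_iL|\wedge u)^4\leq81u^2Q_h(u)\leq81C_1u^{4-\alpha},
\]
which is \eqref{quart}. If only the upper bound in A1 is assumed, take
$\delta=1$. Then \eqref{sandwich} yields $|\hIV-\RV_h-2\Gamma_h|\leq4Q_h(u)$, and
the upper estimates are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(a) We use only the upper bound in A1, which persists when $\alpha$ is increased.
We may thus assume that $\alpha>0$, still with $\beta(2-\alpha)>1$. Then
$r_h^{1-\alpha/2}=o(\sqrt h)$ and $r_h^{2-\alpha/2}=o(h)$. By
Proposition~\ref{prop:bias}, both limits in \eqref{classical} hold with $\hIV$
and $\hIQ$ in place of $\RV_h$ and $\RQ_h$. They hold jointly, as the first is
stable and the second is in probability. Taking the ratio on
$\{\IQ>0\}=\{\IV>0\}$ proves (a).

(b) In both cases, $\alpha>0$ and $\beta(2-\alpha)<1$, so
$\sqrt h\log^2n=o(r_h^{1-\alpha/2})$. By \eqref{bias} and Lemma~\ref{lem:brown},
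a.s.\ for large $n$,
\[
\hIV-\IV\geq\tfrac12c\,r_h^{1-\alpha/2}.
\]
In particular $\hIV>0$, and hence $\hIQ>0$. By \eqref{quart} and
$3h\RQ_h\leq nm_h^4$, a.s.
\[
h\,\hIQ=O\bigl(h\log^4n+r_h^{2-\alpha/2}\bigr)=o\bigl(r_h^{2-\alpha}\bigr).
\]
Thus $S_h\to+\infty$ a.s.

(c) Now $r_h^{1-\alpha/2}=\sqrt h$. By \eqref{bias}, a.s.\ for large $n$, the
inequality $\RV_h-\IV>-c\sqrt h$ implies $\hIV>\IV$, and hence $S_h>0$. By
\eqref{classical},
\[
\liminf_{n\to\infty}P\{S_h>0\mid\IV>0\}
\geq P\bigl\{\sqrt{2\IQ}\,Z>-c\bigm|\IV>0\bigr\}>\tfrac12.\qedhere
\]
\end{proof}

\end{document}
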